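\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remarks}[teo]{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\ii}{\sqrt{-1}}

\title{Invariance of Quantum Hyperbolic Amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the amplitudes of the quantum hyperbolic field
theories of Baseilhac and Benedetti do not depend on the triangulation or on
its decoration. The state sums are extended to triangulations with vertices
off the tangle, each such vertex being \emph{tethered} by a triangle.
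Invariance then follows from Alexander's theorem on stellar moves. We prove
all the identities of matrix dilogarithms that we use. We also determine the
dependence on the weights modulo $N$, which involves a scalar missing from
the original statement, and we show that even flattenings give no sign
ambiguity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we give a short proof of the theorem on which the quantum
hyperbolic field theories (QHFT) of Baseilhac and Benedetti are founded,
namely the invariance of their amplitudes (\cite{BB3}, Theorem 5.4).

A QHFT bordism is an oriented $3$-manifold with marked boundary, a non-empty
framed tangle, and a flat $PSL(2,\C)$-connection on the complement of the
tangle. For odd $N\geq3$, its amplitude is a contraction of matrix
dilogarithms over a triangulation carrying a branching, cross-ratio moduli, a
flattening and a charge. The tangle is required to be \emph{Hamiltonian}, that
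is, to pass through all the manifold vertices. The theorem asserts three
things. Up to sign and $N$th roots of unity, the amplitude depends only on the
bordism and on certain cohomological weights. The weights matter only modulo
$N$. For even flattenings there is no sign.
\smallskip

The existing proof runs through \cite{BB1,BB2,BB3} and has three main parts.
The first connects any two Hamiltonian triangulations by moves that keep them
Hamiltonian and create no loops. This is a long argument on spines, and the
later constructions of \cite{GPT,GKT} rely on the same result. The second is
Neumann's description of the lattices of flattenings and charges \cite{N0}.
The third is the behaviour of the matrix dilogarithms under permutations of
the vertices, which gives the five term identities and controls the signs. We
use none of the three.

The main idea is to give up the Hamiltonian condition. A vertex off the tangle
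is \emph{tethered} to two earlier vertices by a triangle, along which the
charges are modified. An exchange argument shows that the state sum does not
depend on the tethers. They can therefore be kept away from any simplex that
we wish to subdivide, and invariance follows from Alexander's theorem on
stellar moves. This is the only substantial result we quote. Flattenings and
charges are compared by taking a primitive on the vertex links, and all five
term identities are deduced from one by inverting tetrahedra.
\smallskip

One assertion of \cite{BB3} has to be corrected. Changing the weight of the
charge by a multiple of $N$ multiplies the amplitude by an explicit scalar,
whose modulus need not be $1$. Theorem \ref{main} includes this scalar. We
also make explicit three conventions: the flat bundle is fixed relative to the
boundary, weights are read along the open components of the tangle as well,
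and the fixed point of a non-trivial peripheral group is part of the data. The
moves by which \cite{BB3} compares triangulations preserve all three. Remarks
\ref{rem} explain how far they matter.
\smallskip

Several ingredients are borrowed. A tether is the trace left by a bubble move
of \cite{BB3} whose marked edge is arbitrary; one such move is used in
\cite{BB2} for cusped manifolds. The basic five term identity is that of
Faddeev and Kashaev \cite{FK}. Fixing its constant by a determinant goes back
to Baxter and to them; see \cite{MS,Is} for recent accounts. Deriving ordered
moves from one pentagon and inversions is a known device (see eg. \cite{WG}),
as is the decomposition of stellar moves into bistellar ones \cite{BW}. Our
exchange argument resembles the connection of spanning trees by moving leaves
\cite{Lo}. Proposition \ref{deco} uses a discrete form of Ptolemy coordinates
\cite{Zi} and the area argument of Neumann and Zagier \cite{NZ}. Its splitting
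of the state sum into two factors appears in \cite{BB5}, and signs are studied
by other means in \cite{BB4}.
\smallskip

Section \ref{LOC} proves the local identities. Section \ref{BORD} describes
bordisms and compares the decorations of a fixed triangulation. Tethers are
introduced in Section \ref{TETH}, and the theorem is proved in Section
\ref{AMPL}.
\medskip

{\bf Convention.} We fix $N=2m+1\geq3$ and $\zeta=\exp(2\pi\ii/N)$. As in
\cite{BB3}, Remark 1.1, the classical case $N=1$ is left aside. In $\Z/N$, and
so in exponents of $\zeta$, the symbol $1/2$ means $m+1$. We write $\delta$
for the Kronecker symbol on $\Z/N$, and $\doteq$ for equality up to one overall
$N$th root of unity, with \emph{no} sign. Triangulations may be singular unless
they are called simplicial.

\section{Matrix dilogarithms}\label{LOC}

\subsection{Building blocks}
Consider an oriented tetrahedron with vertices ordered $0,1,2,3$ and carrying
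distinct \emph{labels} $P_0,\dots,P_3\in\CP$. Put $*=1$ if the order induces
the orientation, and $*=-1$ otherwise. The edges $01,23$ have \emph{type} $0$,
the edges $12,03$ type $1$, and the edges $02,13$ type $2$. The edges of type
$j$ carry the modulus $w_j$, where
$$w_0=\frac{(P_2-P_1)(P_3-P_0)}{(P_2-P_0)(P_3-P_1)},\qquad
w_{j+1}=\frac1{1-w_j}.$$
A \emph{decoration} consists of a \emph{flattening} $f_j\in\Z$, whose
log-branches $l_j=\log w_j+\pi\ii f_j$ have sum $0$, and a \emph{charge}
$c_j\in\Z$ with sum $1$. The flattening is \emph{even} if $f_0$ and $f_1$ are
even, as in \cite{DZ}. Put $\ell=*l$.

For an edge $e$ of a union of tetrahedra, the \emph{totals} $L(e)$ and $C(e)$
are the sums of $\ell$ and $c$ around $e$, and $W(e)$ is the product of the
$w^*$. The edge is \emph{regular} if $(L(e),C(e))=(0,2)$. Set
$$\xi_j=(-1)^{f_j}e^{l_j/N},\qquad w'_j=\xi_j\zeta^{-*c_j/2},\qquad
u=w_0',\quad v=1/w_1'.$$
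Thus $\xi_j$ is the $N$th root of $w_j$ among $\pm e^{l_j/N}$, and $u^N+v^N=1$.
The product of the $(w')^*$ around $e$ is determined by $W(e)$, $L(e)$ and
$C(e)$.
\medskip

\noindent{\bf The tensors.} With $g(u)=\prod_{j=1}^{N-1}(1-u\zeta^{-j})^{j/N}$,
define two functions on $\Z/N$:
$$\phi(n)=\phi_{u,v}(n)=\frac{g(u)}{g(1)}\prod_{j=1}^n\frac{v}{1-u\zeta^j},
\qquad \bar\phi(n)=\frac{v^{N-1}}{N\phi(n-1)}.$$
Give the face opposite to the vertex $k$ a state $s_k\in\Z/N$. The
\emph{matrix dilogarithm} is
\begin{equation}\label{R}
\Rr(s)=\alpha\,\zeta^{*(s_0s_3+s_3^2/2)}\,\delta(s_0+s_2-s_1)\cdot
\begin{cases}\phi(s_2-s_3)&\text{if }*=1,\\ \bar\phi(s_2-s_3)&\text{if }*=-1,
\end{cases}
\end{equation}
where $\alpha=(u^{c_1}v^{c_0})^{-m}\doteq(\xi_0^{-c_1}\xi_1^{c_0})^m$. These are
the tensors of \cite{BB3}, Section 2.1, whose indices $(i,j,k,l)$ are
$(s_2,s_0,s_3,s_1)$ for $*=1$ and $(s_3,s_1,s_2,s_0)$ for $*=-1$. From the
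definitions,
\begin{equation}\label{rec}
(1-u\zeta^n)\phi(n)=v\,\phi(n-1),\qquad \prod_n\phi(n)=v^{Nm}g(1)^{-N}.
\end{equation}
These two properties determine $\phi$ up to an $N$th root of unity. Hence
\begin{equation}\label{cov}
\phi_{u\zeta^a,v\zeta^b}(n)\doteq\zeta^{bn}\phi(n+a),\qquad
\bar\phi_{u\zeta^a,v\zeta^b}(n)\doteq\zeta^{-bn}\bar\phi(n+a).
\end{equation}
For $1\leq r\leq N$, the recurrence gives
$N\phi(n-r)\bar\phi(n)=v^{N-r}\prod_{j=1}^{r-1}(1-u\zeta^{n-j})$, a polynomial
in $\zeta^n$ of degree at most $r-1$. Reading off its coefficients we get
\begin{equation}\label{sums}
\sum_n\zeta^{-rn}\phi(n-r)\bar\phi(n)=\delta(r),\qquad
\sum_n\zeta^{n}\phi(n-r)\bar\phi(n)=u^{N-1}\delta(r).
\end{equation}

Two oppositely oriented tetrahedra with the same ordered labels and the same
flattening form a \emph{mirror pair of type $j$} if their charges add up to $2$
on the edges of type $j$, and to $0$ on the other edges. The two edges of type
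$j$ divide the four faces into two pairs, so that each tensor becomes an
$N^2\times N^2$ matrix.

\begin{lem}\label{mirror}
The two matrices of a mirror pair are inverse to each other, up to an $N$th
root of unity.
\end{lem}
\begin{proof}
Let $(u,v)$ be the parameters of the positive tetrahedron. For $j=0,1,2$, those
of the negative one are $(\zeta u,v)$, $(u,v/\zeta)$, $(u,v)$, and the product
of the two scalars $\alpha$ is $\doteq v^{1-N}$, $u^{1-N}$, $1$. It suffices to
contract one pair of faces. Primes denote the free states of the negative
tetrahedron.

For $j=0$, sum over $s_0,s_1$. The Kronecker symbols give $s_2=s_2'$, and the
sum over $s_0$ gives $N\delta(s_3-s_3')$. By \eqref{cov}, what remains is
$N\phi(n)\bar\phi(n+1)=v^{N-1}$.

For $j=1$, sum over $s_1,s_2$. We get $s_0=s_0'$ and the second sum of
\eqref{sums}, with $n=s_2-s_3'$ and $r=s_3-s_3'$.

For $j=2$, sum over $s_0,s_2$. We get $s_1=s_1'$ and the first sum of
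\eqref{sums}. In the last two cases the remaining power of $\zeta$ is $1$ when
$r=0$.
\end{proof}

\begin{lem}\label{det}
The matrix $\Psi=\bigl(\zeta^{(x-y)^2/2}\phi(x-y)\bigr)_{x,y\in\Z/N}$ has
determinant $1$. In particular $G=(\zeta^{(x-y)^2/2})$ has determinant $g(1)^N$.
\end{lem}
\begin{proof}
The determinant is rational in $(u,v)$. By \eqref{cov}, multiplying $u$ and $v$
by $N$th roots of unity changes $\Psi$ only by a diagonal conjugation, a cyclic
shift of the rows, and an $N$th root of unity. As $N$ is odd, $\det\Psi$ is a
rational function of $u^N$. For $u^N\neq1$ it is finite, and it is non zero
because the first sum of \eqref{sums} provides an inverse of $\Psi$. At
$(u,v)=(1,0)$ we have $\Psi=\mathrm{Id}$. So $\det\Psi$ has no zero or pole in
$\C$, and equals $1$. Finally, $\Psi=G/g(1)$ at $(u,v)=(0,1)$.
\end{proof}

\subsection{Transits}
Take five ordered vertices with distinct labels, spanning a bipyramid which is
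triangulated by two tetrahedra or by three. A \emph{transit} is a pair of
decorations of the two triangulations which have the same totals on the nine
common edges, and for which the central edge is regular.

\begin{lem}\label{exist}
Every decoration of the two tetrahedra belongs to a transit. So does every
decoration of the three tetrahedra with regular central edge.
\end{lem}
\begin{proof}
We treat $\ell$ and $c$ together, writing $\epsilon\in\{0,1\}$ for their sum in
a tetrahedron. On the side with three tetrahedra, let $a_1,a_2,a_3$ be the
values at the central edge. The other six values form a cycle whose consecutive
sums are the totals at the edges ending at the poles, alternately upper and
lower. These totals must be the values of the upper and lower tetrahedra. Each
of the two triples has sum $3\epsilon-\sum a_i$, which is $\epsilon$ exactly
when the central edge is regular. In that case the totals at an equatorial edge
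also agree, as they are $a_i$ and $2\epsilon-a_j-a_k$.

Conversely, given the two triples, the cyclic system can be solved with one
value chosen freely, because the triples have equal sums. The moduli satisfy
the multiplicative version of these equations. So if the chosen value of $\ell$
comes from a log-branch, all the others do.
\end{proof}

\begin{prop}\label{five}
For every transit, the contractions of the tensors on the two sides agree up to
an $N$th root of unity.
\end{prop}
\begin{proof}
Number the vertices $0,\dots,4$, and let $\Delta_i$ omit the vertex $i$. Suppose
first that the two sides are $\Delta_1,\Delta_3$ and
$\Delta_0,\Delta_2,\Delta_4$, all positive. Subscripts now refer to the
tetrahedra. The edges $34$, $01$, $23$, $12$, $04$ give
\begin{equation}\label{edges}
u_1=u_0u_2,\quad u_3=u_2u_4,\quad v_1=v_0/u_4,\quad v_3=v_4/u_0,\quad v_2=v_1v_3.
\end{equation}
If $p_i,r_i$ are the charges of types $0,1$ of $\Delta_i$, the same edges give
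$$p_1=p_0+p_2,\quad p_3=p_2+p_4,\quad r_1=r_0+p_4,\quad r_3=r_4+p_0,\quad
r_2=r_1+r_3.$$
Substituting in $\alpha_i=(u_i^{r_i}v_i^{p_i})^{-m}$, we find
$\alpha_1\alpha_3=\alpha_0\alpha_2\alpha_4$.

Index the states by the vertices of the faces. The Kronecker symbols impose
$s_{024}=s_{014}+s_{124}$ on the first side, and $s_{134}=s_{124}+s_{234}$,
$s_{023}=s_{013}+s_{123}$ on the second. Both sides then contain the factor
$\delta(s_{014}+s_{124}+s_{234}-s_{034})$. Put
$$a=s_{124}-s_{123},\qquad b=s_{013}-s_{012},\qquad n=s_{014}-s_{013}.$$
The exponent of $\zeta$ on the second side exceeds that on the first by $ab$. So
we must show that $S(x,y)\doteq\phi_1(x)\phi_3(y)$, where
$$S(x,y)=\sum_{a+n=x,\ b+n=y}\zeta^{ab}\phi_0(a)\phi_2(n)\phi_4(b).$$
Let $[X]$ denote the sum $S(x-1,y)$ with a factor $X$ inserted in each term.
Write $1-u_1\zeta^x=(1-u_0\zeta^a)+u_0\zeta^a(1-u_2\zeta^n)$. Apply \eqref{rec}
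to $\phi_0$ in the first term, and to $\phi_2$ and then $\phi_4$ in the second.
With \eqref{edges} this gives
$$(1-u_1\zeta^x)S(x,y)=v_0[\zeta^b]+\frac{u_0v_2}{v_4}[1-u_4\zeta^b]
=v_1S(x-1,y).$$
The same holds in $y$ by symmetry, so $S(x,y)=\gamma\,\phi_1(x)\phi_3(y)$ for a
constant $\gamma$. Multiplying by $\zeta^{(x-y)^2/2}$ turns this into
$$\Psi_0D_2\Psi_4^{\,t}=\gamma\,D_1GD_3,\qquad D_i=\mathrm{diag}(\phi_i(n)).$$
Take determinants. Lemma \ref{det}, \eqref{rec} and $v_2=v_1v_3$ give
$\gamma^N=1$.

Now name the five tetrahedra $A,B,C,D,E$ in any order, and orient them by
comparison with the boundary of the $4$-simplex. Assume the result for all
transits in which $A,B$ form the side with two tetrahedra and have orientation
$\varepsilon$. Consider a transit between $D,E$, of orientation $-\varepsilon$,
and $A,B,C$. Glue to both sides, along the faces $C\cap D$ and $C\cap E$, the
mirror $\bar C$ of $C$ whose type is that of the edge $C\cap D\cap E$. By Lemma
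\ref{mirror}, $\bar C$ cancels $C$. What remains is a transit between $A,B$ and
$\bar C,D,E$. Indeed the edge $C\cap D\cap E$ has become regular, the totals of
$A\cup B$ at $A\cap B\cap C$ are the values of $\bar C$ there, and the mirror
pair contributes zero to its other edges. As $\bar C$ is invertible, the result
for $(\{A,B\},\varepsilon)$ implies the result for $(\{D,E\},-\varepsilon)$.

The graph on the pairs in a set of five, with disjoint pairs adjacent, is
connected and has a cycle of length $5$. So we reach every pair with both
orientations.
\end{proof}

\section{Triangulated bordisms}\label{BORD}

\subsection{Bordisms and weights}
Let $M$ be the manifold obtained from a QHFT bordism by cutting open its
ribbons, denoted $\tilde Y$ in \cite{BB3}. We may assume that $M$ is connected.
Its boundary is the union of a surface $F$, which has a given branched
triangulation and may be empty, and of the \emph{tunnels} $B$, which are tori
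and annuli. The long sides of the ribbons form a tangle $\bar\lambda$ with at
least two components and with end points on $\partial F$. Let $Z$ be $M$ with a
cone attached to each tunnel. The cone points are the \emph{cusps}, and
$\partial Z$ is $F$ together with the cones on $\partial F$.

We consider triangulations $T$ of $Z$ formed by a triangulation $K$ of $M$,
extending that of $F$, and by the cones over $K|_B$. They are \emph{branched}:
the vertices of each tetrahedron are ordered, compatibly with the gluings, and
the cusps come last. Triangulations are taken up to isotopy fixed on
$\partial Z$.

Fix a flat $\CP$-bundle on $M$, with holonomy the character $\rho$ of the
bordism. A \emph{labelling} assigns a point of the fibre to each vertex of $K$,
and a flat section over the tunnel to each cusp. We require that the two ends
of each edge have different labels after parallel transport. Every tetrahedron
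then has moduli, and $W(e)=1$ at the interior edges. The idealization of
cocycles in \cite{BB3} is such a labelling, by $0$ at the vertices of $K$ and
$\infty$ at the cusps.

A new vertex will always be placed after the existing ones, but before the
cusps. It will have a \emph{generic} label, different from the countably many
parallel transports of the labels already in use.

\begin{defi}
A \emph{pattern} is a labelled branched triangulation with a function $C$ from
its edges to $\Z$, equal to $2$ on the interior edges ending at a cusp. A
\emph{decoration} of it is a decoration of its tetrahedra with total charges
$C$, and with $L=0$ on the interior edges. The \emph{trace tensor} $\Hh_N$ is
the product of the tensors \eqref{R}, summed over the states of the interior
triangles and multiplied by $N^{-v_I-v_\partial/2}$. Here $v_I$ and $v_\partial$
count the interior and boundary vertices other than cusps.
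\end{defi}

Besides $M$, $\bar\lambda$ and the flat bundle, the data of the bordism comprise
the labels of the vertices of $\partial Z$, the totals at the edges of
$\partial Z$, and the label of each toric tunnel with non-trivial holonomy.

Let $H$ be a tangle in the $1$-skeleton of $K$ which is isotopic to
$\bar\lambda$. Here isotopies fix $F$, and the parts of a tangle lying in $B$
are first pushed into the interior of $M$. Let $C_H$ be $0$ on the edges of $H$,
$2$ on the other interior edges, and as prescribed on $\partial Z$. A
\emph{distinguished flat/charged triangulation} of the bordism is a decorated
pattern $(T,C_H)$ with the prescribed labels and totals, such that $H$ contains
all the vertices of $K$.
\medskip

\noindent{\bf Weights.} The corners of the triangles in the vertex links inherit
the values $\ell$ and $c$. Orient the links so that, in a tetrahedron with
$*=1$, the corners of types $0,1,2$ follow each other counterclockwise. The link
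of a cusp is its tunnel. An embedded oriented curve or arc in a link is
\emph{normal} if it always leaves a triangle by a side other than the one it
entered. Its \emph{weights} $k_f$ and $k_c$ are the sums of $\pm\ell$ and
$\pm c$ over the corners it cuts off, with the sign $+$ for corners on its left.
In a tunnel they are invariant under isotopy, since the interior edges at a cusp
are regular.

We record the weights on a basis of curves in each torus, and on one arc joining
the two boundary circles of each annulus. On the core of an annulus they are
determined by the boundary totals. Thus $k_f$ defines a class in $H^1(B;\C)$,
and differences of weights are classes on $(B,\partial B)$. The modulo $2$
weights $h$ of \cite{BB3} will play no role.

\subsection{Moves}
Two patterns are \emph{equivalent}, written $\sim$, if they are related by the
following moves and their inverses. Each move is supported by five ordered
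vertices with distinct labels.
\begin{itemize}
\item The $2\to3$ move. The new edge has $C=2$, and $C$ is otherwise unchanged.
\item The $1\to4$ move with \emph{base} $ab$, where $ab$ is an edge of the
tetrahedron not ending at a cusp. If $v$ is the new vertex, then
$C(va)=C(vb)=0$, the other two new edges have $C=2$, and $C(ab)$ increases by
$2$.
\end{itemize}

\begin{prop}\label{moves}
If two patterns are equivalent, every decoration of one yields a decoration of
the other with the same $L$ on $\partial Z$, the same weights, and the same
trace tensor up to an $N$th root of unity.
\end{prop}
\begin{proof}
For the $2\leftrightarrow3$ move, use Lemma \ref{exist} and Proposition
\ref{five}. After a $1\to4$ move in $abcd$, a $3\to2$ move at $vd$ leaves $abcd$
and two oppositely oriented tetrahedra $vabc$, glued along their three faces at
$v$. The conditions at $va,vb,vc$ say exactly that these two form a mirror pair
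of the type of $vc$. Such a pair can always be inserted or removed. It
contributes $(0,2)$ to the totals at $ab$, and zero at $ac$ and $bc$. By Lemma
\ref{mirror} its tensor is a partial trace of the identity, that is
$N\cdot\mathrm{Id}$, and the factor $N$ is cancelled by the normalization.

In the link of a cusp, either move retriangulates some discs, keeping the totals
at their boundary vertices and creating only regular interior vertices. Consider
a normal arc across such a disc, with $n\geq1$ boundary vertices on its left.
Summing over the triangles on its left shows that its weights are $\sum L$ and
$\sum C-(n-1)$, where the sums run over those $n$ vertices and the totals are
taken inside the disc. So the weights are unchanged.
\end{proof}

\subsection{Changing the decoration}

\begin{prop}\label{deco}
Let $(f,c)$ and $(f',c')$ be decorations of one pattern with the same $L$ on
$\partial Z$. Assume that the integral classes $(k'_f-k_f)/\pi\ii$ and
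$\kappa=k_c'-k_c$ are divisible by $N$. Then their trace tensors satisfy
$$\Hh_N'\doteq\pm\exp\Bigl(\frac m{2N}\langle\kappa\cup k_f,[B]\rangle\Bigr)\Hh_N,$$
and the sign is $+$ if $f$ is even.
\end{prop}
\begin{proof}
We first leave out the scalars $\alpha$. The change of decoration multiplies
$(w')^*$ by $\zeta^\eta$, where $\eta=\bigl(*(f'-f)-(c'-c)\bigr)/2\in\Z/N$. The
function $\eta$ has zero sum in each tetrahedron, zero totals and zero weights.
The links of vertices other than cusps are spheres and discs. So $\eta$ has a
primitive on all the links which vanishes on their boundaries. Explicitly, there
is an element $\theta_p(\tau)\in\Z/N$ for each corner $p$ of each triangle $\tau$
of $T$, zero when $\tau\subset\partial Z$, such that in every tetrahedron $pqrt$
$$\theta_p(pqt)-\theta_p(pqr)=\varepsilon\,\eta(pq),$$
where $\varepsilon=\pm1$ is the orientation of the ordering $p,q,r,t$.
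Exchanging $p$ and $q$ reverses $\varepsilon$. Hence
$z_{pq}=(\theta_p(\tau)+\theta_q(\tau))/2$ is the same for all triangles $\tau$
at the edge $pq$. It vanishes on $\partial Z$, and
$\theta_p(pqr)=z_{pq}+z_{pr}-z_{qr}$. Therefore
\begin{equation}\label{eta}
\varepsilon\,\eta(pq)=z_{pt}+z_{qr}-z_{pr}-z_{qt}.
\end{equation}
So in each tetrahedron $(u,v)$ becomes $(u\zeta^a,v\zeta^b)$, with
$$a=z_{03}+z_{12}-z_{02}-z_{13},\qquad b=z_{01}+z_{23}-z_{02}-z_{13}.$$
For a triangle with ordered vertices $i,j,k$ and state $s$, put
$\hat s=s+z_{ik}-z_{jk}$ and $\mu=z_{ij}-z_{jk}$. Then
$\hat s_0+\hat s_2-\hat s_1=s_0+s_2-s_1$ and $\hat s_2-\hat s_3=s_2-s_3+a$. When
$s_1=s_0+s_2$, expanding gives
$$s_0s_3+s_3^2/2+b(s_2-s_3)=\hat s_0\hat s_3+\hat s_3^2/2+\sum_k(-1)^k\mu_ks_k
+\text{constant}.$$
By \eqref{cov} it follows that
\begin{equation}\label{gauge}
\Rr'(s)/\alpha'\doteq\zeta^{*\sum_k(-1)^k\mu_ks_k}\,\Rr(\hat s)/\alpha .
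\end{equation}
The sign $*(-1)^k$ is opposite on the two sides of an interior triangle, so these
powers of $\zeta$ cancel. On $\partial Z$ we have $\mu=0$ and $\hat s=s$. Hence
the two contractions agree, apart from the scalars $\alpha$.

Put $d=c'-c$. The $\xi_j$ change only by $N$th roots of unity, so
$$\prod_\Delta\frac{\alpha'}{\alpha}\doteq\prod_\Delta(\xi_0^{-d_1}\xi_1^{d_0})^m
=\pm\exp\Bigl(\frac mN\,\Sigma\Bigr),\qquad\Sigma=\sum_\Delta(d_0l_1-d_1l_0),$$
with the sign $+$ if $f$ is even. It remains to show that
$2\Sigma=\langle\kappa\cup k_f,[B]\rangle$.

In every vertex link, join the midpoints of the sides of each triangle. This cuts
the links into central triangles and one polygon for each end of an edge of $T$.
The values $d$ and $\ell$ at the corners define two cocycles on this cell
decomposition. On the boundary arc of a polygon we give them the values that make
them closed, which is $0$ for $d$. Their cup product is the sum, over the cells,
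of the signed area of the plane polygon whose sides are the successive vectors
$(d,\ell)$. The polygons at the two ends of an edge have the same sides in
opposite orders, so they cancel. Each of the four central triangles of a
tetrahedron contributes $(d_0l_1-d_1l_0)/2$. So the cup product is $2\Sigma$.
Spheres and discs contribute nothing, because the relative class of $d$ is zero
on them.
\end{proof}

\section{Tethers}\label{TETH}

From now on the tangle $H\subset K$ need not be Hamiltonian. A vertex of $K$ is
\emph{free} if it lies in neither $H$ nor $F$. We assume that $T$ is \emph{tame}:
no edge is a loop at a free vertex, and the link of every free vertex is
simplicial. A simplex is \emph{simple} if it occurs at most once in each
tetrahedron. In particular, free vertices are simple.

\subsection{Tether systems}

\begin{defi}
A \emph{tether} at a free vertex $v$ is a triangle $vab$ of $K$, and $ab$ is its
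\emph{base}. \emph{Applying} it to a function $C$ subtracts $2$ on $va$ and $vb$
and adds $2$ on $ab$. A \emph{tether system} on a set $U$ of free vertices is an
ordering $v_1,\dots,v_r$ of $U$, with a tether at each $v_i$ whose base avoids
$v_i,\dots,v_r$. It is \emph{complete} if $U$ contains all the free vertices.
\end{defi}

\begin{lem}\label{grow}
Let $\sigma$ be a simple simplex of $T$, and let $A$ be a set of vertices of $K$
containing those of $H\cup F$. If some vertex of $K$ other than $\sigma$ is not in
$A$, then some triangle of $K$ not containing $\sigma$ has exactly two corners in
$A$.
\end{lem}
\begin{proof}
Suppose there is no such triangle. Call an edge of $K$ \emph{good} if it does not
contain $\sigma$ and has both ends in $A$. Some edge of $H$ is good, since $H$ has
at least two components. Let $abcd$ be a tetrahedron of $K$ with a good edge $ab$.
One of $abc$ and $abd$ does not contain $\sigma$, say $abc$, and so $c\in A$. If
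$d\neq\sigma$, one of the three faces at $d$ does not contain $\sigma$, and so
$d\in A$. Thus all the vertices of $abcd$ other than $\sigma$ are in $A$, and each
of its faces has a good edge. As $M$ is a connected manifold, this propagates to
every tetrahedron of $K$, a contradiction.
\end{proof}

We can therefore choose tethers one at a time. Taking for $\sigma$ a tetrahedron,
we see that any initial choice of tethers extends to a system on $U$. Moreover,
for every simple $\sigma$ there is a complete system which \emph{avoids} $\sigma$.
By this we mean that no tether contains $\sigma$, except that if $\sigma$ is a free
vertex, its own tether does and comes last.

\begin{lem}\label{sweep}
Let $v$ be a simple vertex of $K\setminus F$ with simplicial link. Suppose that
$C=0$ on two edges $va,vb$ of $K$, and $C=2$ on the other edges at $v$. Let $T'$ be
$T$ with $v$ replaced by a new vertex $v'$.
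\begin{enumerate}
\item We have $(T,C)\sim(T',C)$.
\item If $vab$ is a tether and $C'$ is obtained from $C$ by exchanging it for
another tether $va'b'$, then $(T,C)\sim(T,C')$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $S$ be the link of $v$, a $2$-sphere. A simplicial disc with more than one
triangle has at least two triangles whose removal leaves a disc (\cite{Mo},
Section 3). So the triangles of $S$ can be ordered $t_1,\dots,t_n$, with any
prescribed distinct $t_1$ and $t_n$, in such a way that $D_i=t_1\cup\dots\cup t_i$
is a disc for $i<n$. Retriangulate the star $v*S$ as
$$S_i=(v'*D_i)\cup(vv'*\partial D_i)\cup(v*\overline{S\setminus D_i}).$$
We pass from $v*S$ to $S_1$ by a $1\to4$ move, and from $S_{n-1}$ to $v'*S$ by an
inverse $1\to4$ move. If $t_{i+1}$ meets $D_i$ in one edge, the step from $S_i$ to
$S_{i+1}$ is a $2\to3$ move. If it meets $D_i$ in two edges, the step is a $3\to2$
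move deleting an edge $vp$ with $p\notin t_n$. So these are moves of patterns,
provided that after the first move $C(vp)=2$ for all $p\in S\setminus t_n$.

For (1), take $a\in t_1$ and $b\in t_n$. Use the base $va$ for the first move and
the base $v'b$ for the last one.

For (2), take $a'b'\subset t_1$ and $ab\subset t_n$, and use these edges as bases.
This gives $(T,C)\sim(T',C')$, and $(T',C')\sim(T,C')$ by (1).
\end{proof}

\begin{prop}\label{indep}
Let $U$ be a set of free vertices, and let $(T,C)$ be a pattern with $C=2$ on all
the edges that meet $U$. Then all tether systems on $U$, applied to $C$, give
equivalent patterns.
\end{prop}
\begin{proof}
We use induction on $|U|$. The case $|U|=1$ is Lemma \ref{sweep} (2). Let
$|U|\geq2$. By induction, the class of the pattern depends only on the first tether
$t$ of the system. Denote it by $[t]$.

Suppose that $t$ and $t'$ are possible first tethers at different vertices. There
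is a system beginning with $t,t'$. Exchanging these two gives a system beginning
with $t'$, with the same pattern. So $[t]=[t']$.

Suppose that $t$ and $t'$ are at the same vertex $v$. Apply Lemma \ref{grow} with
$\sigma=v$ and with $A$ the complement of $U$. It gives a possible first tether
$t''$ at another vertex, and then $[t]=[t'']=[t']$.
\end{proof}

We write $[T,H]$ for the class of the pattern obtained by applying any complete
system to $C_H$. If there are no free vertices, it is the class of $(T,C_H)$.

\subsection{Stellar moves}
To \emph{star} a simplex is to replace its star by the cone over the boundary of
that star, from a new vertex inside the simplex.

\begin{prop}\label{star}
Let $\sigma\not\subset\partial Z$ be a simple simplex of positive dimension which
either lies in $K$ or is an edge ending at a cusp. If $\sigma$ is an edge, assume
that its valence is at least $3$. Then starring $\sigma$ preserves tameness and the
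class $[T,H]$.
\end{prop}
\begin{proof}
The link of the new vertex $v$ is the boundary of a tetrahedron, or the suspension
of a polygon with at least three sides. The older links undergo stellar
subdivisions, and no loop is created. So the result is tame. If $\sigma$ ends at a
cusp, $K$ is enlarged by a ball attached along a disc of the tunnel.

Choose a complete system avoiding $\sigma$. Make a $1\to4$ move in a tetrahedron
containing $\sigma$. Take the base $\sigma$ if $\sigma$ is an edge of $H$, and
otherwise any base $ab\neq\sigma$. If $\sigma$ is a tetrahedron, it is now starred.
If it is a triangle, a $2\to3$ move across $\sigma$ finishes the starring. If it is
an edge of valence $n$, we now have $C(\sigma)=2$. Then $n-2$ moves $2\to3$ join
$v$ to the remaining vertices of its link, and a $3\to2$ move deletes $\sigma$.

All the old tethers survive. If $\sigma\subset H$, the two new edges with $C=0$ are
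the halves of $\sigma$. Otherwise $v$ is free, and we append the tether $vab$ to the
system.
\end{proof}

\section{Amplitudes}\label{AMPL}

We use the relative form of Alexander's theorem (\cite{Al}; \cite{TV}, Theorem
3.2.B). \emph{Let two simplicial triangulations of a compact PL $3$-manifold contain
a subpolyhedron $Q$ as a subcomplex and agree on it. Then they are related by
starrings of simplices not contained in $Q$, and by the inverse moves.}

\begin{teo}\label{main}
Let $\Tt$ and $\Tt'$ be distinguished flat/charged triangulations of the same
bordism, with weights $(h,k)$ and $(h',k')$. Assume that the classes
$(k'_f-k_f)/\pi\ii$ and $\kappa=k'_c-k_c$ belong to $N\cdot H^1(B,\partial B;\Z)$.
Then
\begin{equation}\label{final}
\Hh_N(\Tt')\doteq\pm\exp\Bigl(\frac m{2N}\langle\kappa\cup k_f,[B]\rangle\Bigr)
\Hh_N(\Tt),
\end{equation}
and the sign is $+$ if the flattening of $\Tt$ is even.

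In particular, for fixed $k_c$, the amplitude depends only on the bordism and on
$k_f$ modulo $\pi\ii N$, up to sign and $N$th roots of unity. For even flattenings
there is no sign ambiguity.
\end{teo}

\begin{proof}
Until Step 4 we assume that $\Tt$ and $\Tt'$ have the same labels at all the cusps.
\smallskip

\emph{Step 1: the boundary.} Move the labels of the vertices of $F$ slightly, and
continue the log-branches. Both sides of \eqref{final} vary continuously, up to $N$th
roots of unity. The hypotheses persist, because the exponentials of the boundary
totals $L$ and of $k_f$ are determined up to sign by the bundle and by the labels on
$F$ and at the cusps. So we may assume that the labels on $F$ are generic.

Attaching a tetrahedron to a triangle of $F$ stars that triangle. Let $e$ be an edge
of the old triangle. If we then attach a second tetrahedron along the two boundary
triangles containing $e$, we have starred $e$ instead. When $e\subset\partial F$,
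this second tetrahedron is the cone over a new triangle of the tunnel. In this way we
perform two barycentric subdivisions of $F$. We use the same decorated tetrahedra for
$\Tt$ and $\Tt'$, chosen so that each covered edge becomes regular.

If $\Tt$ is even, they can be chosen even. Indeed, even flattenings satisfy
$e^{L(e)}=(-1)^nW(e)$, where $n$ counts the edges of type $2$ identified to $e$. For
an interior edge $n$ is even, since these are the places where the coorientation of
the triangles given by $*(-1)^k$ reverses as one turns around $e$.

By Lemma \ref{mirror}, attaching a tetrahedron along two faces acts invertibly on
trace tensors. Hence attaching one along a single face acts injectively. So it
suffices to prove \eqref{final} for the enlarged triangulations $T$ and $T'$. They
have no free vertices, $F$ is simplicial, and its branching comes from a total order.
\smallskip

\emph{Step 2: subdivision.} Star the tetrahedra of $K$, then its old triangles not in
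$F$, then its old edges not in $F$. Each of these simplices is simple when its turn
comes. No interior edge has valence $1$, since two labels of its tetrahedron would
then coincide. So the old edges have valence at least $4$ when they are starred, and
Proposition \ref{star} applies throughout. After doing this twice, $T$ is simplicial.

Next, star the edges that join a cusp to a vertex of $H\setminus F$. This pushes $H$
off the tunnels, except for its end points. Treat $T'$ in the same way. The classes
$[T,H]$ and $[T',H']$ have not changed. After an isotopy, $K$ and $K'$ are simplicial
triangulations of $M$ with $H=H'$. By starring edges of $H$, we make them agree on
$Q=F\cup H$.
\smallskip

\emph{Step 3: Alexander's theorem.} Let $K_1$ be any simplicial triangulation of $M$
that agrees with $K$ on $Q$. Give generic labels to its vertices off $F$, and branch
it by a total order which begins with that of $F$. All the edges then have distinct
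labels at their ends.

The resulting class does not depend on these choices. Indeed, for a vertex off $F$,
choose a complete system avoiding it and apply Lemma \ref{sweep} (1). This gives the
vertex a new generic label and moves it to the end of the order. Doing so for all the
vertices in turn, we can reach any order, and we can bring any two labellings to a
common third one. For $K$ and $K'$ the same procedure shows that we recover the
classes of Step 2.

By Proposition \ref{star}, the class is unchanged when a simplex not in $Q$ is
starred. Alexander's theorem now gives $[T,H]=[T',H']$. So the two patterns obtained
in Step 1 are equivalent. Proposition \ref{moves} carries the decoration of $\Tt'$ to
the pattern of $\Tt$, preserving the weights and the trace tensor. Proposition
\ref{deco} then gives \eqref{final}.
\smallskip

\emph{Step 4: tunnels with trivial holonomy.} The label $x$ of a toric tunnel with
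trivial holonomy is an arbitrary point of $\CP$. In $\Tt$, let $x$ and the labels of
the vertices off $F$ vary. The labellings form a connected Zariski open set. It
projects onto the $x$-line, because no vertex of this tunnel lies in $F$.

Continuing the log-branches along a path preserves the totals, the weights and
evenness. By the previous steps, the $2N$th power of each entry of $\Hh_N$ is a
function of $x$ alone. This function is holomorphic on $\CP$, hence constant. By
continuity, $\Hh_N$ is constant along the path up to an $N$th root of unity. So we can
give $\Tt$ the same labels as $\Tt'$ at all the cusps.
\end{proof}

\begin{remarks}\label{rem}
(1) The scalar in \eqref{final} cannot be omitted. For an annular tunnel, let $z=1$ on
the edges of $\partial Z$ that join its cusp to one of its boundary circles, and $z=0$
elsewhere. Formula \eqref{eta} defines an integer valued function $\eta$ with zero
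totals and with weight $\pm2$ on the arc. Adding $N\eta$ to the charge multiplies the
amplitude by $\exp(\pm m\,k_f(\text{core}))$, up to sign and $N$th roots of unity.
This factor does not have modulus $1$ if the meridian is loxodromic and not elliptic.
So, unless the amplitude vanishes, it is then not periodic in $k_c$, and the value of
$k_c$ on the arc must be recorded.
\smallskip

(2) Adding a multiple of the same $\eta$ to $*f$ brings the value of $k_f$ on the arc
to any admissible class modulo $\pi\ii N$. By \eqref{gauge}, this multiplies the trace
tensor by $N$th roots of unity that depend only on the states of the cone triangles of
$\partial Z$. The spaces $V(\alpha_\pm)$ of \cite{BB3} involve only the triangles of
$F$. Hence, once the states of the cone triangles are fixed, only the absolute class
$k_f\in H^1(B;\C)$ matters, as stated there.
\smallskip

(3) Suppose that the restriction of $\rho$ to each component of $F$ has trivial
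centralizer. Then the character and the boundary moduli determine the flat bundle with
its labels on $\partial Z$. Otherwise these labels have to be specified, as is already
necessary to define the holonomy of a composite bordism.
\smallskip

(4) A toric tunnel with non-trivial holonomy has at most two flat sections. They have
inverse multipliers, and the weights $(h,k)$ record the multiplier. So the weights
determine the section, except when the peripheral holonomy has order two. We do not
compare the two sections in that case.
\end{remarks}

\end{document}
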